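# Multiway cut with a budget for every terminal: an $O(\sqrt{\log n\log k})$-approximation for all $\ell_p$ and symmetric norms

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an $O(\sqrt{\log n\log k})$-approximation for $\ell_p$-norm multiway cut for every $p$. The best previous ratio was $O(\log^{1/2}n\,\log^{1/2+1/p}k)$. This answers a question of Chandrasekaran and Wang.

Our guarantee holds terminal by terminal. Given attainable budgets for the boundaries of the $k$ parts, we meet all of them simultaneously up to this factor. The same ratio follows for every symmetric monotone norm, where the best previous ratio was $O(\log^{1/2}n\,\log^{5/2}k)$. On graphs excluding a fixed minor, we obtain a constant factor for all $p$.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices, nonnegative rational edge weights $w$, and terminals $T=\{t_1,\dots,t_k\}$, where $k\ge2$. Write $\delta(S)$ for the total weight of edges with exactly one end in $S$. A *multiway cut* is a partition $(P_1,\dots,P_k)$ of $V$ with $t_i\in P_i$. The goal is to minimize
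$$\|(\delta(P_1),\dots,\delta(P_k))\|$$
for an $\ell_p$ norm or, more generally, for a monotone norm that we can evaluate. A norm is *monotone* if $|x_i|\le|y_i|$ for all $i$ implies $\|x\|\le\|y\|$.

### Previous results

For $p=1$, the best known ratio is $1.2787$ [BHPZ]. For $p=\infty$, Bansal et al. [B+] obtained $O(\sqrt{\log n\log k})$, and $O(1)$ on graphs excluding a fixed minor.

Chandrasekaran and Wang [CW] introduced the problem for general $p$. They gave the ratios $O(\log^{3/2}n\,\log^{1/2}k)$ and $O(k^{1-1/p})$, and proved NP-hardness on planar graphs. They asked whether $O(\log n)$ is achievable for every $p$, and whether even $O(\log^{1-1/p}n)$ is.

Carlson, Jafarov, Makarychev, Makarychev and Shan [C+] improved the ratio to $O(\log^{1/2}n\,\log^{1/2+1/p}k)$. They also treated monotone norms that come with one of two oracles.

- An *ordering oracle* permutes the coordinates of a given vector so as to minimize its norm. Symmetric norms and weighted $\ell_p$ norms have one.
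- A *minimization oracle*, given $r$, returns an $r$-element set $M\subseteq[k]$ minimizing $\|\mathbf 1_M\|$.

To my knowledge, their bounds are the best previously known polylogarithmic ones.

| Objective | Previous [C+] | This paper | This paper, fixed excluded minor |
|---|---|---|---|
| $\ell_p$ | $O(\log^{1/2}n\log^{1/2+1/p}k)$ | $O(\log^{1/2}n\log^{1/2}k)$ | $O(1)$ |
| Symmetric norm, or ordering oracle | $O(\log^{1/2}n\log^{5/2}k)$ | $O(\log^{1/2}n\log^{1/2}k)$ | $O(\log^*k)$ |
| Minimization oracle | $O(\log^{1/2}n\log^{7/2}k)$ | $O(\log^{1/2}n\log^{3/2}k)$ | $O(\log k\log^*k)$ |

### New results

The algorithms below are randomized, run in polynomial time, and succeed with high probability.

**Theorem 1.** For every $p\in[1,\infty]$, $\ell_p$-norm multiway cut has an $O(\sqrt{\log n\log k})$-approximation. On graphs excluding a fixed minor, it has an $O(1)$-approximation. The constants do not depend on $p$.

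This answers the first question of [CW]. It improves the bound of [C+] by a factor of $\log^{1/p}k$. At $p=\infty$ it matches the bound of [B+] and does not improve it.

Put $\Gamma=\sqrt{\log n\log k}$ for general graphs, and $\Gamma=\log^*k$ for graphs excluding a fixed minor.

**Theorem 2.** Given $b_1,\dots,b_k\ge0$ such that some multiway cut has $\delta(P_i)\le b_i$ for all $i$, we can find a multiway cut with
$$\delta(X_i)\le O(\Gamma)\,b_i\qquad\text{for every }i.$$

**Theorem 3.** For every monotone norm, norm multiway cut has an $O(\Gamma)$-approximation given an ordering oracle, and an $O(\Gamma\log k)$-approximation given a minimization oracle.

Section 7 gives a complementary reduction. Combined with a recent hardness result for sparsest cut, it shows that $\Theta(k^{1-1/p})$ is the optimal ratio for fixed $k$ unless P = NP. It also shows that a positive answer to the second question of [CW], for any $1<p<2$, would beat the $\sqrt{\log n}$ bound for balanced cuts in quasi-polynomial time.

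### Method and credit

Earlier algorithms cover the graph fractionally by sets of small boundary and then round the cover. The rounding in [C+] samples $\Theta(k\log k)$ sets regardless of their cost, so it may pay for the expensive sets $\log k$ times.

Our main new tool, Lemma 2, rounds the cover from the expensive sets to the cheap ones. Each class of sets is charged only to the fractional cost of that class and the more expensive classes. This holds for all classes simultaneously, up to an additive error. The error matters only for the few largest budgets. For those budgets the cut subroutine has a better ratio, which absorbs the loss.

We also use several known ideas:

- isolating cuts [D+], applied to norms as in [C+];
- posimodular uncrossing [CW];
- covering by multiplicative weights [B+];
- correlated rounding by exponential clocks [KT, BNS];
- sparsity of basic LP solutions, as in [LST];
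- enumeration of rounded sorted vectors, as in [CS].

## 2. Preliminaries

Logarithms are to base 2. We use the standard inequalities $\delta(A\cup B)\le\delta(A)+\delta(B)$ and
$$\delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B).\tag{1}$$

The only approximation algorithm we import is the following.

**Unbalanced cut theorem** ([B+], Theorem 1.3 with $\varepsilon=1/2$). There are a constant $c_0\in(0,1]$ and a randomized polynomial-time algorithm with this guarantee. Given an edge-weighted graph on $N$ vertices and a positive integer $s\le N/2$, it finds with high probability a set $S$ such that $c_0s\le|S|\le 3s/2$ and
$$\delta(S)\le O\Big(\sqrt{\log N\,\log(N/s)}\Big)\cdot\min_{|P|=s}\delta(P).$$
On graphs excluding a fixed minor, the factor is $O(1)$ ([B+], Theorem 1.6 and the extension stated directly after it).

By repetition, we may assume that all of our polynomially many calls succeed.

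We first remove the terminals. Let $I_i$ minimize $\delta(I_i)$ subject to $I_i\cap T=\{t_i\}$. Each $I_i$ takes one minimum cut computation. Put
$$W=V\setminus(I_1\cup\dots\cup I_k).$$
A *cover* is a tuple of subsets of $W$ whose union is $W$.

**Lemma 1.**

(a) Every multiway cut satisfies $\delta(I_i)\le\delta(P_i)$ and $\delta(P_i\cap W)\le2\delta(P_i)$ for all $i$.

(b) From a cover $(B_1,\dots,B_k)$ we can compute a multiway cut with $\delta(X_i)\le\delta(I_i)+\delta(B_i)$ for all $i$.

*Proof.* (a) The first inequality holds by the choice of $I_i$. If $t_j\notin A$, then $I_j\setminus A$ also isolates $t_j$, so $\delta(I_j\setminus A)\ge\delta(I_j)$. By (1), $\delta(A\setminus I_j)\le\delta(A)$. Hence removing the sets $I_j$, $j\ne i$, from $P_i$ one at a time does not increase its boundary. Removing $I_i$ then adds at most $\delta(I_i)\le\delta(P_i)$.

(b) Start with $X_i=I_i\cup B_i$ and consider each pair $i<j$ once. By (1), we can replace $X_i$ by $X_i\setminus X_j$, or $X_j$ by $X_j\setminus X_i$, without increasing the boundary of the replaced set. The sets only shrink and their union remains $V$, so we end with a partition. The terminal $t_i$ lies only in $X_i$ and is never removed. ∎

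If $W$ is empty, Lemma 1 already gives an optimal solution, so assume it is not. Call a vector $b$ *feasible* if $W$ has a partition $(P_1,\dots,P_k)$, with empty parts allowed, such that $\delta(P_i)\le b_i$ for all $i$. Feasibility is invariant under permutations of the coordinates.

## 3. Rounding an ordered fractional cover

For a family $\mathcal C$ of sets, write $\operatorname{cost}(\mathcal C)=\sum_{C\in\mathcal C}\delta(C)$.

**Lemma 2.** Let $\mathcal F_1,\dots,\mathcal F_J$ be families of subsets of $V$, with repetitions allowed. Each member $S$ has a rational weight $x_S>0$. Put
$$\theta_j=\max_{S\in\mathcal F_j}\delta(S),\qquad L_j=\sum_{\ell\le j}\ \sum_{S\in\mathcal F_\ell}x_S\,\delta(S),$$
with $\theta_j=0$ if $\mathcal F_j$ is empty. Let $A$ be the set of vertices that lie in members of total weight at least 1.

In expected polynomial time we can find families $\mathcal C_1,\dots,\mathcal C_J$ that together cover $A$, such that every $C\in\mathcal C_j$ is contained in a member of $\mathcal F_j$ and has $\delta(C)\le\theta_j$. We can also ensure whichever one of the following we choose:

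(a) $\mathbb E\operatorname{cost}(\mathcal C_j)\le4\sum_{\ell\le j}L_\ell$ for every $j$.

(b) With certainty, $\operatorname{cost}(\mathcal C_j)\le\sum_{\ell\le j}(8L_\ell+J\theta_\ell)$ for every $j$.

*Proof.* For a vertex $v$ and an edge $uv$, define
$$y_j(v)=\sum_{S\in\mathcal F_j:\,v\in S}x_S,\qquad z_j(v)=\max\Big\{0,\ 1-\sum_{\ell\le j}y_\ell(v)\Big\},$$
$$d_j(uv)=\sum_{\ell\le j}\sum_{S\in\mathcal F_\ell}x_S\,|\mathbf 1_S(u)-\mathbf 1_S(v)|,\qquad m_j(v)=\sum_{u:\,uv\in E}w(uv)\,d_j(uv).$$
Then $z_0\equiv1$, $z_J$ vanishes on $A$, and $\sum_vm_j(v)=2L_j$. Also,
$$|z_\ell(u)-z_\ell(v)|\le d_j(uv)\qquad\text{for }\ell\le j.\tag{2}$$

We construct sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_J$ such that $z_j>0$ on $U_j$ and $\mathcal C_j$ covers $U_{j-1}\setminus U_j$. This ensures that $A$ is covered. For $\ell>j$ we track the potential
$$\Psi_{j,\ell}=\sum_{v\in U_j}\frac{m_\ell(v)}{z_j(v)}.$$
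Initially, $\Psi_{0,\ell}=2L_\ell$.

**The random experiment at step $j$.** Write $U=U_{j-1}$. For $Q\subseteq U$, let $\delta_U(Q)$ be the weight of the edges between $Q$ and $U\setminus Q$. For $v\in U$, put
$$q(v)=1-\frac{z_j(v)}{z_{j-1}(v)}\in[0,1].$$
Note that $q(v)\le y_j(v)/z_{j-1}(v)$.

Order $\mathcal F_j$ by independent exponential clocks with rates $x_S$. Equivalently, sample its members without replacement, in proportion to their weights. The *cell* $R_S$ consists of the vertices of $U$ for which $S$ is the first set containing them. Let $U^\circ$ be the set of vertices of $U$ in no cell. These vertices have $y_j(v)=q(v)=0$.

For $\tau$ uniform in $(0,1]$, define
$$Q_S(\tau)=\{v\in R_S:q(v)\ge\tau\},\qquad \Phi=\sum_{S\in\mathcal F_j}\mathbb E_\tau\,\delta_U(Q_S(\tau)).$$
We claim that, over the random order,
$$\mathbb E\,\Phi\le2\Psi_{j-1,j}.\tag{3}$$

Consider an edge $uv$ inside $U$. If its ends share a cell, its coefficient in $\Phi$ is $|q(u)-q(v)|$. Otherwise its coefficient is
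$$q(u)+q(v)=|q(u)-q(v)|+2\min\{q(u),q(v)\}.$$
By (2),
$$|q(u)-q(v)|\le\frac{|z_j(u)-z_j(v)|}{z_{j-1}(u)}+\frac{z_j(v)}{z_{j-1}(v)}\cdot\frac{|z_{j-1}(u)-z_{j-1}(v)|}{z_{j-1}(u)}\le\frac{2d_j(uv)}{z_{j-1}(u)}.$$

The term $2\min\{q(u),q(v)\}$ vanishes unless both ends lie in cells. In that case, their cells differ only if the first set that contains at least one end contains exactly one. This has probability at most $d_j(uv)/y_j(u)$. So the expected contribution of this term is at most
$$\frac{2q(u)\,d_j(uv)}{y_j(u)}\le\frac{2d_j(uv)}{z_{j-1}(u)}.$$

The expected coefficient is therefore at most $4d_j(uv)/z_{j-1}(u)$. The same bound holds with $v$ in place of $u$. Averaging the two bounds gives
$$2d_j(uv)\Big(\frac1{z_{j-1}(u)}+\frac1{z_{j-1}(v)}\Big).$$
Multiplying by $w(uv)$ and summing over the edges inside $U$ proves (3).

Now fix the cells, and remove each $Q_S(\tau_S)$ from $U$, where the $\tau_S$ are independent and uniform. A vertex $v$ survives with probability $z_j(v)/z_{j-1}(v)$, and it never survives if $z_j(v)=0$. Hence, for every choice of cells and every $\ell>j$,
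$$\mathbb E\sum_{v\text{ survives}}\frac{m_\ell(v)}{z_j(v)}\le\Psi_{j-1,\ell}.\tag{4}$$

In both versions of the algorithm, we declare some sets $S\in\mathcal F_j$ *exceptional* and choose a value $Q_S$ of $Q_S(\tau)$ for each other set. We obtain $U_j$ by removing from $U$ all exceptional sets and all chosen sets $Q_S$. Each vertex of $U_j$ lies in $U^\circ$, or in $R_S\setminus Q_S$ for a non-exceptional $S$. In both cases $q(v)<1$, so $z_j(v)>0$, as required. Put
$$\Delta_j=\sum_{S\text{ not exceptional}}\delta_U(Q_S)+\sum_{S\text{ exceptional}}\delta(S).$$

**Version (a).** Use the random experiment, with no exceptional sets. By (4) and induction, $\mathbb E\,\Psi_{j-1,j}\le2L_j$. By (3), $\mathbb E\,\Delta_j\le4L_j$.

**Version (b).** We maintain the invariant $\Psi_{j,\ell}\le2L_\ell$ for all $\ell>j$. At step $j$, resample the order until $\Phi\le8L_j$. By (3) and Markov's inequality, each trial succeeds with probability at least $1/2$.

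Each $Q_S(\tau)$ takes at most $n+1$ values $Q$. Consider the following system in variables $\lambda_{S,Q}\ge0$:
$$\sum_Q\lambda_{S,Q}=1\quad(S\in\mathcal F_j),\qquad\qquad\sum_{S,Q}\lambda_{S,Q}\,\delta_U(Q)\le8L_j,$$
$$\sum_{v\in U^\circ}\frac{m_\ell(v)}{z_j(v)}+\sum_{S,Q}\lambda_{S,Q}\sum_{v\in R_S\setminus Q}\frac{m_\ell(v)}{z_j(v)}\le2L_\ell\qquad(j<\ell\le J).$$
The distributions of the sets $Q_S(\tau)$ form a solution, by $\Phi\le8L_j$, (4) and the invariant.

Compute a vertex of this polytope. Apart from nonnegativity, there are $|\mathcal F_j|$ equations and at most $J$ inequalities. So the vertex has at most $|\mathcal F_j|+J$ positive variables. Every $S$ has at least one positive variable, so at most $J$ sets have more than one. Declare these sets exceptional. For every other $S$, let $Q_S$ be the set with $\lambda_{S,Q_S}=1$.

All coefficients are nonnegative, so the inequalities remain true when we drop the terms of the exceptional sets. This preserves the invariant and gives $\Delta_j\le8L_j+J\theta_j$.

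**The output.** Put every exceptional set into $\mathcal C_j$. For every other $S\in\mathcal F_j$, put in whichever of $Q_S$ and $S$ has the smaller boundary. Since $Q_S\subseteq S$, these sets cover $U_{j-1}\setminus U_j$. Each has boundary at most $\theta_j$.

An edge leaving $U_j$ ends outside $U_{j-1}$, in some $Q_S$, or in an exceptional set. Hence $\delta(U_j)\le\delta(U_{j-1})+\Delta_j$, and $\delta(U_0)=0$. The sets $Q_S$ are disjoint subsets of $U_{j-1}$, so
$$\operatorname{cost}(\mathcal C_j)\le\delta(U_{j-1})+\Delta_j\le\Delta_1+\dots+\Delta_j.$$
Both (a) and (b) follow. ∎

## 4. Computing a fractional cover

In this section and the next, $b$ is a feasible vector, witnessed by a partition $(P_1,\dots,P_k)$ of $W$ that the algorithm does not know.

If $b=0$, then $\delta(W)=0$ and the cover $(W,\emptyset,\dots,\emptyset)$ meets all budgets. Otherwise, parts with zero budget can be merged into another part at no cost. We give those indices the empty set, discard them, and decrease $k$. After sorting, we may assume
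$$b_1\ge\dots\ge b_k>0.$$

Fix a sufficiently large constant $C_0$. Put $\alpha_i=C_0\lceil\sqrt{\log n\log(2i)}\,\rceil$ for general graphs, and $\alpha_i=C_0$ for graphs excluding a fixed minor.

**Lemma 3.** For a constant $\kappa\ge1$, we can compute weighted families $\mathcal S_1,\dots,\mathcal S_k$ of subsets of $W$ such that:

- every $S\in\mathcal S_i$ has $\delta(S)\le\alpha_ib_i$;
- each $\mathcal S_i$ has total weight $\kappa$;
- every $v\in W$ lies in sets of total weight at least 1.

*Proof.* **One round.** Let $c=c_0/4$. We first show that, given positive vertex weights $\mu$ on $W$, we can find $S_1,\dots,S_k\subseteq W$ with
$$\delta(S_i)\le\alpha_ib_i\quad\text{for all }i,\qquad\sum_i\mu(S_i)\ge c\,\mu(W).\tag{5}$$

Scale $\mu$ so that $\mu(W)=\lceil8nk^2/c_0\rceil$. Let $\bar\mu(v)=\lceil\mu(v)\rceil$ and $M=\bar\mu(W)\le2\mu(W)$.

Merge $V\setminus W$ into a single root. Attach $2M-1$ leaves to the root and $\bar\mu(v)-1$ leaves to each $v\in W$, using edges of weight $1+\alpha_kw(E)$. The new graph has $N=3M=O(n^3)$ vertices. If $G$ excludes a fixed minor, then the new graph also excludes a fixed minor, because it arises from $G[W]$ by adding one vertex and then leaves.

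Run the unbalanced cut algorithm for every $s\le M$. Keep the outputs that have at most $3M/2$ vertices and cut no leaf edge. Such an output cannot contain the root. It therefore consists of a set $S\subseteq W$ together with its leaves, and has size $\bar\mu(S)$ and boundary $\delta(S)$. Among these sets $S$ and the empty set, let $S_i$ maximize $\mu(S)$ subject to $\delta(S)\le\alpha_ib_i$.

Call $i$ *heavy* if $\mu(P_i)\ge\mu(W)/(4i^2)$. For a heavy $i$, the run with $s=\bar\mu(P_i)$ has $N/s\le24i^2$. Its output thus has boundary at most $\alpha_i\delta(P_i)$, so it cuts no leaf edge and is a candidate for $S_i$. Since $\mu(P_i)\ge2n/c_0$, we get
$$\mu(S_i)\ge c_0\mu(P_i)-n\ge\tfrac{c_0}2\,\mu(P_i).$$
As $\sum_i1/(4i^2)<1/2$, the heavy parts carry at least half of $\mu(W)$. This proves (5).

**Multiplicative weights.** Start with $\mu\equiv1$ and perform $R=\lceil4k\ln n/c\rceil$ rounds. In round $r$, compute sets satisfying (5). Let $g_r(v)\le k$ be the number of these sets that contain $v$, and multiply $\mu(v)$ by $1-g_r(v)/(2k)$.

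Each round multiplies $\mu(W)$ by at most $1-c/(2k)$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, at the end every $v\in W$ satisfies
$$\exp\Big(-\frac1k\sum_rg_r(v)\Big)\le\mu(v)\le n\exp\Big(-\frac{cR}{2k}\Big).$$
Hence $\sum_rg_r(v)\ge cR/2-k\ln n\ge cR/4$. Let $\mathcal S_i$ consist of the $R$ sets chosen for index $i$, each with weight $4/(cR)$. The lemma holds with $\kappa=4/c$. ∎

## 5. Meeting all budgets

**Proposition 4.** Given a feasible $b$, we can compute a cover with $\delta(B_i)\le O(\Gamma)\,b_i$ for every $i$.

*Proof.* We group the indices in two ways.

**Levels.** Let $\sigma_i=b_1+\dots+b_i$. The *level* $\operatorname{lev}(i)$ is the integer $j\ge1$ with
$$2^{j-1}b_1\le\sigma_i<2^jb_1.$$
Since $ib_i\le\sigma_i\le ib_1$, we have
$$\operatorname{lev}(i)\le1+\lfloor\log i\rfloor,\qquad ib_i\le2^{\operatorname{lev}(i)}b_1,\qquad\sum_{i:\,\operatorname{lev}(i)\le j}b_i\le2^jb_1.\tag{6}$$
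For $j\le\operatorname{lev}(k)$, let $a_j$ be the least index with $\sigma_{a_j}\ge2^{j-1}b_1$. Every index of level $j$ has budget at most $b_{a_j}$.

**Blocks.** Let $k_0=k$ and $k_{s+1}=\lfloor\log k_s\rfloor$, stopping when the value 0 is reached. The blocks $K_s=\{k_{s+1}+1,\dots,k_s\}$ partition $[k]$. Put
$$\gamma_s=\alpha_{k_s},\qquad\Lambda=\sum_s\gamma_s.$$

We claim that $\Lambda=O(\Gamma)$. With an excluded minor, this holds because there are $O(1+\log^*k)$ blocks. For general graphs, we have $\log(2k_s)\le k_{s+1}+2$ and $k_{s+1}\le k_s/2$. A geometric sum then gives $\sum_s\sqrt{\log(2k_s)}=O(\sqrt{\log 2k})$, which proves the claim.

**Rounding.** Compute the families of Lemma 3. For each block $K_s$, apply Lemma 2(b) with $J_s=\operatorname{lev}(k_s)$ families. The $j$-th family is the union of the $\mathcal S_i$ over the indices $i\in K_s$ of level $j$, with all weights multiplied by $\Lambda/\gamma_s$.

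The numbers $\gamma_s/\Lambda$ sum to 1. So every $v\in W$ has original weight at least $\gamma_s/\Lambda$ in some block $s$, and is covered by the output for that block. All output sets are subsets of $W$.

Let $L_{s,j}$ and $\theta_{s,j}$ be the parameters of Lemma 2 for block $s$. Since $\alpha_i\le\gamma_s$ on $K_s$,
$$L_{s,j}\le\kappa\Lambda\sum_{i\in K_s:\,\operatorname{lev}(i)\le j}b_i.$$
By (6), $\sum_sL_{s,j}\le\kappa\Lambda2^jb_1$.

Every $i\in K_s$ satisfies $J_s\le k_{s+1}+1\le i$. If $i$ has level $j$, it follows from (6) that $J_s\alpha_ib_i\le\gamma_s\,ib_i\le\gamma_s2^jb_1$. Hence $\sum_sJ_s\theta_{s,j}\le\Lambda2^jb_1$.

Let $\mathcal C_j$ collect the level-$j$ outputs of all blocks. Lemma 2(b) gives
$$\operatorname{cost}(\mathcal C_j)\le\sum_{\ell\le j}(8\kappa+1)\Lambda2^\ell b_1\le(8\kappa+1)\Lambda2^{j+1}b_1.$$
With $\beta=8(8\kappa+1)\Lambda$, we obtain for every $j$
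$$\sum_{\ell\le j}\operatorname{cost}(\mathcal C_\ell)\le\beta\,2^{j-1}b_1\le\beta\sum_{i\le a_j}b_i.\tag{7}$$
Moreover, every $C\in\mathcal C_j$ has $\delta(C)\le\Lambda b_{a_j}$.

**Packing.** Place the sets into $k$ bins, in order of increasing level. The *load* of a bin is the sum of the boundaries of its sets.

When a set of level $j$ arrives, (7) shows that some bin $i\le a_j$ has load at most $\beta b_i$. Put the set there. The new load is at most
$$\beta b_i+\Lambda b_{a_j}\le(\beta+\Lambda)b_i.$$
Let $B_i$ be the union of the sets in bin $i$. Then $(B_1,\dots,B_k)$ is a cover with $\delta(B_i)\le(\beta+\Lambda)b_i=O(\Gamma)\,b_i$. ∎

**Proof of Theorem 2.** By Lemma 1(a), the vector $2b$ is feasible and $\delta(I_i)\le b_i$. Apply Proposition 4 to $2b$, and then apply Lemma 1(b). ∎

## 6. From budgets to norms

Partition $[k]$ into $D_0=\{1\}$ and $D_t=(2^{t-1},2^t]\cap[k]$ for $1\le t\le\lceil\log k\rceil$.

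**Lemma 5.** We can list polynomially many vectors, each constant on every $D_t$, with the following property. For every partition $(P_1,\dots,P_k)$ of $W$ with boundaries $e_1\ge\dots\ge e_k$, some listed vector $b$ is feasible and satisfies $b_i\le6e_i$ for all $i$.

*Proof.* We list the zero vector, which handles the case $e_1=0$. Suppose $e_1>0$, and put $P_i=\emptyset$ and $e_i=0$ for $i>k$.

For $i\in D_t$, let $g_i=0$ if $e_{2^t}\le e_1/k$. Otherwise, let $g_i$ be $e_{2^t}$ rounded up to a power of two. Then $g_i\le2e_i$ for all $i$, and $g_1\ge e_1$.

We show that $b=3g$ is feasible. Give index $i$ the parts $P_{2i-1}$ and $P_{2i}$. For $i\in D_t$ we have $2i-1\ge2^t$, so each of these two parts has boundary at most $e_{2^t}$. If $g_i>0$, their union has boundary at most $2g_i$. If $g_i=0$, move them to index 1. At most $k$ nonempty parts are moved, each of boundary at most $e_1/k$. They add at most $e_1\le g_1$ to the boundary at index 1.

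It remains to count the possible vectors $g$. The value $g_1$ is a power of two between the least positive edge weight and $2w(E)$, so it has polynomially many choices. The values on $D_1,D_2,\dots$ form a nonincreasing sequence of length $\lceil\log k\rceil$. Each is zero or a power of two in $(g_1/(2k),g_1]$, which leaves at most $\lceil\log k\rceil+2$ possible values. There are at most $2^{2\lceil\log k\rceil+1}=O(k^2)$ such sequences. ∎

Our algorithms try every listed vector and return the best multiway cut found. A run on an infeasible vector is abandoned if it exceeds its time bound or fails to produce a cover.

For the analysis, fix an optimal multiway cut $P^*$ of value $\mathrm{OPT}$. By Lemmas 1(a) and 5, there are a listed feasible vector $b$ and a permutation $\pi$ such that
$$b_i\le12\,\delta(P^*_{\pi(i)})\qquad\text{for all }i.\tag{8}$$
We analyze the run on this $b$. By Lemma 1, converting a cover into a multiway cut increases the norm by at most $\|(\delta(I_i))_i\|\le\mathrm{OPT}$. So it suffices to find a cover of small norm.

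**Proof of Theorem 3.** Compute $B_1,\dots,B_k$ by Proposition 4. By (8), assigning each $B_i$ to terminal $\pi(i)$ gives a boundary vector of norm $O(\Gamma)\,\mathrm{OPT}$. An ordering oracle finds an assignment that is at least as good.

With a minimization oracle, obtain for each $t$ a set $M_t$ of size $|D_t|$ that minimizes $\|\mathbf 1_{M_t}\|$. Assign the sets $B_i$, $i\in D_t$, to distinct terminals of $M_t$. Each terminal takes the union of the sets it receives.

Let $b^{(t)}$ be the value of $b$ on $D_t$. The boundary vector is coordinatewise at most $O(\Gamma)\sum_tb^{(t)}\mathbf 1_{M_t}$. By (8),
$$b^{(t)}\|\mathbf 1_{M_t}\|\le\|b^{(t)}\mathbf 1_{\pi(D_t)}\|\le12\,\mathrm{OPT}.$$
Summing over the $O(\log k)$ values of $t$ completes the proof. ∎

**Proof of Theorem 1.** For general graphs, the statement is a special case of Theorem 3. The following argument gives ratio $O(\alpha_k)$, and so proves both statements.

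Discard zero budgets as in Section 4, and put $\alpha=\alpha_k$. Apply Lemma 2(a) once, taking $\mathcal F_j$ to be the union of the families $\mathcal S_i$ with $\operatorname{lev}(i)=j$. By (6), $L_j\le\kappa\alpha2^jb_1$. The output covers $W$ and satisfies
$$\mathbb E\operatorname{cost}(\mathcal C_j)\le8\kappa\alpha2^jb_1,\qquad\delta(C)\le\alpha b_{a_j}\quad\text{for }C\in\mathcal C_j.$$

Let $f$ be the nonincreasing step function equal to $b_i$ on $(\sigma_{i-1},\sigma_i]$, where $\sigma_0=0$. For $j\le\operatorname{lev}(k)$, the intervals $(2^{j-2}b_1,2^{j-1}b_1]$ are disjoint, and $f\ge b_{a_j}$ on the $j$-th of them. So for every finite $r\ge1$,
$$\sum_j2^jb_1\,b_{a_j}^{\,r-1}\le4\int_0^{\sigma_k}f(x)^{r-1}\,dx=4\|b\|_r^r.$$

Put $Z_r=\sum_j\sum_{C\in\mathcal C_j}\delta(C)^r$. Since $\delta(C)^r\le(\alpha b_{a_j})^{r-1}\delta(C)$ for $C\in\mathcal C_j$, we get $\mathbb E Z_r\le32\kappa\alpha^r\|b\|_r^r$. For finite $p$, Markov's inequality shows that with probability at least $1/3$, both
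$$Z_1\le96\kappa\alpha\|b\|_1\qquad\text{and}\qquad Z_p^{1/p}\le96\kappa\alpha\|b\|_p.$$
For $p=\infty$, replace $Z_p^{1/p}$ by $\max_C\delta(C)$, which is at most $\alpha b_1$.

Place the sets one at a time into a least loaded one of $k$ bins. The final load of a bin is at most $Z_1/k$ plus the boundary of its last set. The unions of the bins therefore form a cover whose $\ell_p$ norm is at most
$$k^{1/p-1}Z_1+Z_p^{1/p}\le192\kappa\alpha\|b\|_p=O(\alpha)\,\mathrm{OPT}.$$
Here we used Hölder's inequality and (8). Repetition amplifies the success probability. ∎

## 7. Limits on further improvement

Fix $\eta=1/40000$. In the promise problem $\mathrm{Gap}(h)$, we are given a weighted graph $H$ on $\nu$ vertices and must distinguish two cases.

- **Yes:** some set $A$ with $\eta\nu\le|A|\le(1-\eta)\nu$ has $\delta_H(A)\le1$.
- **No:** every set $A$ has $\delta_H(A)\ge h\,|A|(\nu-|A|)/\nu^2$.

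The algorithm of Arora, Rao and Vazirani [ARV] solves this problem for some $h=O(\sqrt{\log\nu})$. A recent preprint [OAI, Section 8], in the form extracted by Bonnet [Bon, Lemma 3], shows that it is NP-hard for every constant $h$. I have not verified those preprints, so I state their conclusion as a hypothesis in part (a) below. Nothing else in this paper depends on them.

**Theorem 4.**

(a) Suppose that $\mathrm{Gap}(h)$ is NP-hard for every constant $h$. Then, for all fixed $k$ and $p$, it is NP-hard to approximate $\ell_p$-norm multiway cut within any fixed factor $\gamma$ with $1\le\gamma<\frac12k^{1-1/p}$.

(b) Suppose that, for some fixed $p>1$ and $0\le a<1/2$, there is a polynomial-time $O(\log^an)$-approximation. Then $\mathrm{Gap}(h)$ can be solved in time $\nu^{O(\log\log\nu)}$, times a polynomial in the input length, for some $h=o(\sqrt{\log\nu})$.

Part (a) matches the $O(k^{1-1/p})$ upper bound. The earlier lower bound was $k^{1-1/p-\varepsilon}$, under the small-set expansion hypothesis [CW]. The proof combines the terminal gadget of [B+, CW] with a Cartesian power.

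*Proof.* Take parameters $k\ge2$, $\varepsilon\in(0,1/2]$ and $\lambda>0$. Let $d=\lceil\eta^{-1}\ln(k/\varepsilon)\rceil$, and let $\mu$ be the uniform probability measure on $\Omega=V(H)^d$.

On every axis-parallel line of $\Omega$, place a copy of $H$ with its weights multiplied by $\lambda\eta/(d\nu^{d-1})$. Let $\delta_\Omega$ be the resulting cut function. Add $k$ terminals, each joined to every point of $\Omega$ by an edge of weight $\nu^{-d}$. For $X\subseteq\Omega$,
$$\delta(X\cup\{t_i\})=\delta_\Omega(X)+1+(k-2)\mu(X).$$

**Yes case.** The cut $A$ splits $\Omega$ into $2^d$ boxes, each of measure at most $(1-\eta)^d\le\varepsilon/k$. In each direction, a box $Y$ meets at most a $\mu(Y)/\eta$ fraction of the lines, and it induces the cut $A$ on each of them. Hence $\delta_\Omega(Y)\le\lambda\mu(Y)$.

Assign each box in turn to a group of least measure. This gives $k$ groups, each of measure at most $(1+\varepsilon)/k$. Therefore
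$$\mathrm{OPT}\le k^{1/p}\Big(1+\frac{(k-2+\lambda)(1+\varepsilon)}k\Big).\tag{9}$$

**No case.** On each line, the unscaled cut value of a set $X$ is at least $h$ times the variance of $\mathbf 1_X$ on that line. The Efron–Stein inequality states that the variance on a product space is at most the sum, over directions, of the average variance on lines. Hence
$$\delta_\Omega(X)\ge\frac{\lambda\eta h}d\,\mu(X)(1-\mu(X)).$$
In any partition $(X_1,\dots,X_k)$ of $\Omega$, either some part has measure at least $1-\varepsilon$, or $\sum_i\delta_\Omega(X_i)\ge\lambda\eta h\varepsilon/d$. Therefore
$$\mathrm{OPT}\ge\min\Big\{1+(k-2)(1-\varepsilon),\ \ k^{1/p-1}\frac{\lambda\eta h\varepsilon}d\Big\}.\tag{10}$$

For (a), take $\lambda=\varepsilon$ to be a small constant. Then take a constant $h$ large enough that the first term in (10) is the minimum. The reduction runs in polynomial time. As $\varepsilon\to0$, the ratio of (10) to (9) tends to
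$$\frac{k-1}{k^{1/p}(2k-2)/k}=\frac{k^{1-1/p}}2.$$

For (b), take $\varepsilon=1/2$ and $\lambda=k$, where $k\ge2$ is the least integer with $k^{1-1/p}\ge\log\nu$. Then $d=O(\log\log\nu)$ and $n=\nu^d+k$. The ratio of (10) to (9) is at least
$$\tfrac18\min\{\log\nu,\ \eta h/d\}.$$
The assumed approximation factor is $O((\log\nu\log\log\nu)^a)$. For large $\nu$, it is smaller than this ratio for a suitable $h=O(\log^a\nu\,(\log\log\nu)^{1+a})=o(\sqrt{\log\nu})$. So the approximation algorithm distinguishes the two cases. ∎
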